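\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{A short proof of the central limit theorem for linear eigenvalue
statistics of diluted random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Shcherbina and Tirozzi for linear
eigenvalue statistics of random graphs whose mean degree tends to infinity. It covers all
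their test functions, including the exponentially growing ones, and allows the degree to
grow arbitrarily slowly. We show that the centered statistic is, to leading order in mean
square, a multiple of the centered number of edges. The Gaussian limit is then that of
the binomial law.
\end{abstract}

\section{Introduction}\label{s:1}

This paper concerns the spectrum of the Erd\H{o}s--R\'enyi graph $\mathbf{G}(n,p_n/n)$.
Its edge indicators $\beta_{ij}$, $1\le i<j\le n$, are independent, and each of them
equals $1$ with probability $p_n/n$. The graph is called \textit{sparse} if $p_n$ stays
bounded, and \textit{diluted} if
\begin{equation}\label{regime}
p_n\to\infty,\qquad p_n/n\to0,\qquad n\to\infty.
\end{equation}
Its centered and normalized adjacency matrix $\A=\{a_{ij}\}_{i,j=1}^n$ is given by
\begin{equation}\label{A}
a_{ii}=0,\qquad a_{ij}=a_{ji}=p_n^{-1/2}(\beta_{ij}-p_n/n),\quad i<j.
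\end{equation}
A test function $\varphi$ and the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\A$ define
the linear eigenvalue statistic
\[
\N_n[\varphi]=\sum_{j=1}^n\varphi(\lambda_j)=\Tr\varphi(\A).
\]

For sparse graphs the limiting eigenvalue distribution was studied in \cite{BG,KSV}, and
a central limit theorem (CLT) for linear statistics was obtained in \cite{ST:10}. For
diluted graphs the limiting distribution is the semicircle law \cite{KKPS}, and the CLT is
due to Shcherbina and Tirozzi \cite{ST:12}. Following the treatment of Wigner matrices in
\cite{S:11}, they expand the resolvent and derive a differential equation for the
characteristic function of the statistic. Growing test functions require a further series
of estimates, based on the Duhamel formula.

Later work has explained where the fluctuations come from. Huang, Landon and Yau
\cite{HLY} identified $\Tr\A^2$, which is an affine function of the number of edges, as
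the source of Gaussian fluctuations at the spectral edge. He \cite{He} showed that for
$n^\varepsilon\le p_n\le n^{1-\varepsilon}$ the same variable governs the bulk eigenvalues
and the trace of the resolvent. By the moment method, Zhu and Zhu \cite{ZZ} proved the CLT
for monomials on inhomogeneous graphs, and Kanazawa and Trinh \cite{KT} treated random
simplicial complexes, with test functions of polynomial growth that are $C^2$ on an
interval. These results do not cover the test functions of \cite{ST:12}.

Here we prove the theorems of \cite{ST:12} in full by comparing $\N_n[\varphi]$ with
$\Tr\A^2$. Only variances have to be estimated, and the probabilistic input consists of the
Efron--Stein inequality and the CLT for the binomial law. We need neither an asymptotic
expansion of the resolvent nor the semicircle law.

We write $\xi^\circ=\xi-\E\{\xi\}$ and $\Var\{\xi\}=\E\{|\xi^\circ|^2\}$. As in
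\cite{ST:12}, $\mathcal{H}_s$ is the Sobolev space with the norm
\begin{equation}\label{norm}
\|\varphi\|_s^2=\int(1+2|k|)^{2s}|\widehat\varphi(k)|^2dk,\qquad
\widehat\varphi(k)=\frac1{2\pi}\int e^{ikx}\varphi(x)dx.
\end{equation}
For $s>1/2$ we have $\widehat\varphi\in L_1(\mathbb{R})$, and $\varphi$ is taken to be
continuous. Put
\begin{equation}\label{b}
b[\varphi]=\frac1{2\pi}\int_{-2}^2\varphi(\mu)\frac{\mu^2-2}{\sqrt{4-\mu^2}}\,d\mu
=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos2\theta\,d\theta.
\end{equation}

\begin{theorem}\label{t:1}
Let $\A$ be the matrix (\ref{A}), let (\ref{regime}) hold, and let
$\varphi\in\mathcal{H}_s$, $s>3/2$, be real valued. Then
\begin{equation}\label{red}
\lim_{n\to\infty}\frac{p_n}{n}\Var\big\{\N_n[\varphi]-b[\varphi]\,\Tr\A^2\big\}=0,
\end{equation}
and the law of $(p_n/n)^{1/2}\N_n^\circ[\varphi]$ converges weakly to the centered
Gaussian law with variance
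\begin{equation}\label{V}
V[\varphi]=2b^2[\varphi]=\frac1{2\pi^2}
\bigg(\int_{-2}^2\varphi(\mu)\frac{2-\mu^2}{\sqrt{4-\mu^2}}\,d\mu\bigg)^2.
\end{equation}
\end{theorem}

In \cite{ST:12} it is assumed that $b[\varphi]\ne0$. We do not need this: if
$b[\varphi]=0$, the limit is the point mass at zero. Relation (\ref{red}) also explains
why (\ref{V}) is the square of a linear functional.

For $c>0$ let $\mathcal{H}_s^{(c)}$ consist of the functions
$\varphi(\lambda)=\cosh(c\lambda)\widetilde\varphi(\lambda)$ with
$\widetilde\varphi\in\mathcal{H}_s$.

\begin{theorem}\label{t:2}
Both conclusions of Theorem \ref{t:1} hold for every real valued
$\varphi\in\mathcal{H}_s^{(c)}$ with $c>0$ and $s>3/2$.
\end{theorem}

Several ingredients of the proof are known. Lemma \ref{l:1} is a standard count of walks;
see \cite{AZ,ZZ} for the covariance and \cite{BG} for the moments. Lemma \ref{l:2} is the
convex Poincar\'e inequality (see \cite{BLM}), applied to traces in the manner of Guionnet
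and Zeitouni \cite{GZ}. The scheme of extending a CLT from polynomials by a concentration
inequality is that of \cite{AZ} and \cite{KT}. Lemma \ref{l:3} takes from
\cite{S:11,ST:12} the idea of bounding a variance row by row and integrating the bound
along a horizontal line. We apply it to the argument of the characteristic polynomial
instead of the trace of the resolvent. The increment is then a single angle, a smoothed
form of Krein's spectral shift function (see \cite{ES} for its fluctuations in the Wigner
case), and the resulting bound can be integrated exactly. Finally, exponential growth is
handled in Lemma \ref{l:4} by H\"older's inequality, which acts as an $L_2$ form of
Hadamard's three lines theorem.

\section{Proofs}\label{s:2}

We write $p=p_n$, $q=p/n$, and discard finitely many $n$ so that $1\le p<n$. Constants
denoted by $C$, with or without subscripts, do not depend on $n$ or $p$. For a continuous
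complex valued function $\varphi$ of the variable $\lambda$ set
\[
D_n[\varphi]=\big(q\,\Var\{\N_n[\varphi]\}\big)^{1/2},\qquad
R_n[\varphi]=D_n\big[\varphi-b[\varphi]\lambda^2\big].
\]
Both are seminorms, and (\ref{red}) says that $R_n[\varphi]\to0$. For fixed $n$ the matrix
$\A$ takes finitely many values, so expectations are finite sums and commute with the
series and integrals below.

Since $|\beta_{12}-q|\le1$ and $pa_{12}^2=(1-2q)\beta_{12}+q^2$, we have
\begin{equation}\label{mom}
\begin{gathered}
\E\{a_{12}\}=0,\qquad v:=\E\{a_{12}^2\}=\frac{1-q}{n},\qquad
\Var\{a_{12}^2\}=(1-2q)^2\frac vp,\\
\E\{|a_{12}|^j\}\le n^{-1}p^{1-j/2},\quad j\ge2.
\end{gathered}
\end{equation}
Moreover, if $L_n=\sum_{i<j}\beta_{ij}$ is the number of edges, then
\begin{equation}\label{edges}
q^{1/2}(\Tr\A^2)^\circ=2(1-2q)(np)^{-1/2}L_n^\circ,\qquad
\Var\{L_n\}=\tfrac12(n-1)p(1-q).
\end{equation}
In particular $D_n^2[\lambda^2]\le2$, and (\ref{b}) gives
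\begin{equation}\label{RD}
R_n[\varphi]\le D_n[\varphi]+\sqrt2\max_{|\lambda|\le2}|\varphi(\lambda)|.
\end{equation}

Our first step is to prove (\ref{red}) for monomials.

\begin{lemma}\label{l:1}
For every $T>0$ and every integer $m\ge0$,
\begin{align}
\E\{\Tr\cosh(T\A)\}&\le n\exp(e^T-1),\label{expmom}\\
\lim_{n\to\infty}R_n[\lambda^m]&=0.\label{mono}
\end{align}
\end{lemma}

\textit{Proof.} For $m=0,1$ we have $\N_n^\circ[\lambda^m]=0$ and $b[\lambda^m]=0$. For
$m\ge2$ write $\Tr\A^m=\sum_wa_w$, where $w=(i_1,\dots,i_m)$ runs over the closed walks in
the complete graph on $\{1,\dots,n\}$ and $a_w=a_{i_1i_2}\cdots a_{i_mi_1}$. The
\textit{type} of a walk, or of a pair of walks, is the partition of its positions which
records where the indices coincide. Let $\nu$ and $\ell$ be the numbers of distinct
vertices and edges visited. A type has $n(n-1)\cdots(n-\nu+1)\le n^\nu$ realizations.

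If $\E\{a_w\}\ne0$, then $w$ passes each of its edges at least twice, and (\ref{mom}) gives
$|\E\{a_w\}|\le n^{-\ell}p^{\ell-m/2}\le n^{-\ell}$. Since $\nu\le\ell+1$, each type
contributes at most $n$. Hence $\E\{\Tr\A^m\}\le nB_m$, where the Bell number $B_m$ counts
the partitions of an $m$-element set. The identity
$\sum_{m\ge0}B_mT^m/m!=\exp(e^T-1)$ yields (\ref{expmom}).

Next let $m,m'\ge2$, $h=(m+m')/2$, and consider
\[
q\,\Cov\{\Tr\A^m,\Tr\A^{m'}\}=q\sum_{w,w'}\Cov\{a_w,a_{w'}\}.
\]
A term vanishes unless the two walks share an edge and together pass each of their edges
at least twice. In that case their union is connected, $\nu\le\ell+1$, and $\ell\le h$. By
(\ref{mom}) and the inequality
$\E\{|a_{12}|^j\}\E\{|a_{12}|^{j'}\}\le\E\{|a_{12}|^{j+j'}\}$, the covariance is at most
$2n^{-\ell}p^{\ell-h}$ in modulus. So each of the finitely many types contributes at most
\[
2n^{\nu-\ell-1}p^{\ell+1-h}.
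\]
If $\nu\le\ell$, this is at most $2q\to0$. If $\nu=\ell+1$, the union is a tree. Each walk
then passes each edge an even number of times, so a common edge is passed at least four
times in all, and $\ell\le h-1$. If $\ell<h-1$, the contribution is at most $2/p\to0$.

There remain the types with $\nu=\ell+1=h$. Here each walk passes every edge of its own
tree exactly twice, and the two trees have exactly one edge in common. Such a type
contributes
\[
q\,n(n-1)\cdots(n-\ell)\,v^{\ell-1}\Var\{a_{12}^2\}\to1.
\]
These types exist only if $m=2k$ and $m'=2k'$. The possible types of $w$ are then the
rooted plane trees with $k$ edges, and there are $\frac1{k+1}\binom{2k}{k}$ of them.
Hence $w$ with one marked edge has $\frac k{k+1}\binom{2k}{k}=\binom{2k}{k-1}$ types.
The same holds for $w'$, and the marked edges can be glued in two ways. On the other hand,
expanding $(e^{i\theta}+e^{-i\theta})^m$ in (\ref{b}) shows that
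$b[\lambda^{2k}]=\binom{2k}{k-1}$, and that $b[\lambda^m]=0$ for odd $m$. Thus in all cases
\[
q\,\Cov\{\Tr\A^m,\Tr\A^{m'}\}\to2\,b[\lambda^m]\,b[\lambda^{m'}].
\]
As $b[\lambda^2]=1$, it follows that $R_n^2[\lambda^m]\to(2-4+2)\,b^2[\lambda^m]=0$.
$\square$

\medskip

The next two lemmas use the Efron--Stein inequality in the following form
(see \cite[Theorem 3.1]{BLM}).

\begin{proposition}\label{p:ES}
Let $\xi_1,\dots,\xi_N$ be independent random vectors, and let $F,F_1,\dots,F_N$ be real
square integrable functions of them such that $F_i$ does not depend on $\xi_i$. Then
$\Var\{F\}\le\sum_{i=1}^N\E\{(F-F_i)^2\}$.
\end{proposition}

Applied to single edges, it takes us from monomials to exponentials.

\begin{lemma}\label{l:2}
For every $T\ge1$,
\begin{equation}\label{crude}
D_n[e^{\zeta\lambda}]\le C_T|\zeta|^2,\qquad|\Re\zeta|\le T.
\end{equation}
Moreover, for every $\zeta\in\mathbb{C}$,
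\begin{equation}\label{point}
\lim_{n\to\infty}R_n[e^{\zeta\lambda}]=0.
\end{equation}
\end{lemma}

\textit{Proof.} Let $f\in C^2(\mathbb{R})$ be convex, let $u_j$ be orthonormal
eigenvectors of $\A$, and let $\mathcal{B}$ be a real symmetric matrix. Jensen's inequality
and the tangent line bound for $f$ at $\lambda_j$ give
\[
\Tr f(\mathcal{B})\ge\sum_jf\big((\mathcal{B}u_j,u_j)\big)
\ge\Tr f(\A)+\Tr\big(f'(\A)(\mathcal{B}-\A)\big).
\]
Put $F=\Tr f(\A)$, and let $F_{ij}$ be the minimum of $F$ over the two values of
$\beta_{ij}$, the other indicators being fixed. Switching $\beta_{ij}$ changes two entries
of $\A$ by $\pm p^{-1/2}$, so $0\le F-F_{ij}\le2p^{-1/2}|f'(\A)_{ij}|$. By Proposition
\ref{p:ES},
\begin{equation}\label{convex}
D_n^2[f]\le\frac4n\sum_{i<j}\E\{|f'(\A)_{ij}|^2\}\le\frac2n\E\{\Tr f'(\A)^2\}.
\end{equation}

We claim that for every $\varphi\in C^2(\mathbb{R})$
\begin{equation}\label{C2}
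D_n[\varphi]\le C_T\sup_\lambda\frac{|\varphi''(\lambda)|}{\cosh(T\lambda)}.
\end{equation}
It suffices to consider real $\varphi$ with $|\varphi''|\le\cosh(T\lambda)$. Since
$\Tr\A=0$, we may subtract a linear function and assume that $\varphi'(0)=0$. With
$g=T^{-2}\cosh(T\lambda)$, both $g$ and $g+\varphi$ are convex, and the squares of their
derivatives are at most $4\cosh(2T\lambda)$. So (\ref{C2}) follows from (\ref{convex}) and
(\ref{expmom}).

Taking $\varphi=e^{\zeta\lambda}$ in (\ref{C2}) gives (\ref{crude}). Now take
$\varphi=\lambda^m$. The inequality $|\lambda|^j\le j!\,T^{-j}e^{T|\lambda|}$, together
with (\ref{C2}) and (\ref{RD}), gives $R_n[\lambda^m]\le C_T\,m!\,T^{-m}$ for all $m$.
If we choose $T>|\zeta|$, the series in
\[
R_n[e^{\zeta\lambda}]\le\sum_{m\ge0}\frac{|\zeta|^m}{m!}R_n[\lambda^m]
\]
is dominated by a convergent geometric series, and (\ref{mono}) implies (\ref{point}).
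$\square$

\medskip

The bound (\ref{crude}) alone would lead to the condition $s>5/2$. To reach $s>3/2$ we
apply Proposition \ref{p:ES} to whole rows.

\begin{lemma}\label{l:3}
For every $y>0$,
\begin{equation}\label{key}
\int k^{-2}e^{-2|k|y}D_n^2[e^{ik\lambda}]\,dk\le\frac{4\pi^2}{y}.
\end{equation}
\end{lemma}

\textit{Proof.} In the upper half-plane we let $\arg$ take values in $(0,\pi)$. For
$z=x+iy$ put
\[
\Theta(z)=\sum_{j=1}^n\arg(z-\lambda_j).
\]
The function $\arg(z-\lambda)-\arg z=\int_0^\lambda y\,((x-t)^2+y^2)^{-1}dt$ belongs to
$L_1\cap L_2$ in $x$, and its integral against $e^{ikx}dx$ equals
$\pi e^{-|k|y}(e^{ik\lambda}-1)/(ik)$. Hence Plancherel's theorem gives
\begin{equation}\label{planch}
\int k^{-2}e^{-2|k|y}D_n^2[e^{ik\lambda}]\,dk=\frac{2q}\pi\int\Var\{\Theta(x+iy)\}\,dx.
\end{equation}

Delete the first row and column of $\A$. Let $\A^{(1)}$ be the resulting matrix,
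$\Theta^{(1)}$ the corresponding sum of arguments, and $G=(\A^{(1)}-z)^{-1}$. Denote by
$\E_1$ the expectation over $a_{12},\dots,a_{1n}$, and set
\[
S=z+\sum_{i,j\ge2}G_{ij}a_{1i}a_{1j},\qquad S_*=\E_1\{S\}=z+v\,\Tr G.
\]
Both numbers lie in the upper half-plane. Schur's formula
$\det(z-\A)=S\det(z-\A^{(1)})$ shows that
\begin{equation}\label{shift}
\Theta(z)=\Theta^{(1)}(z)+\arg S.
\end{equation}
Indeed, the difference of the two sides takes values in $2\pi\mathbb{Z}$, is continuous in
$x$, and tends to zero as $x\to+\infty$.

We use Proposition \ref{p:ES} with $\xi_i=\{a_{ij}\}_{j<i}$ and $F=\Theta(z)$. For $F_1$
we take $\Theta^{(1)}+\arg S_*$, which depends only on $\A^{(1)}$, and for $F_i$ the same
function of the matrix with the $i$th row and column deleted. By symmetry and
(\ref{shift}),
\begin{equation}\label{angle}
\Var\{\Theta(z)\}\le n\,\E\{(\arg S-\arg S_*)^2\}
\le\pi^2n\,\E\bigg\{\frac{|S-S_*|^2}{|S_*|^2}\bigg\}.
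\end{equation}
The last step uses $|\theta|\le\pi|re^{i\theta}-1|$ for $r>0$, $|\theta|\le\pi$. This holds
because $|re^{i\theta}-1|$ is at least $|\sin\theta|$ if $|\theta|\le\pi/2$, and at least
$1$ otherwise.

The variables $a_{1i}^2-v$ and $a_{1i}a_{1j}$, $i<j$, are mutually orthogonal. So
(\ref{mom}) and $v\le1/p$ yield
\begin{align*}
\E_1\{|S-S_*|^2\}&=\Var\{a_{12}^2\}\sum_i|G_{ii}|^2+2v^2\sum_{i\ne j}|G_{ij}|^2\\
&\le\frac{2v}p\,\Tr GG^*=\frac{2v}{py}\,\Im\Tr G\le\frac2{py}\,\Im S_*.
\end{align*}
Inserting this in (\ref{angle}), we find
\begin{equation}\label{local}
q\,\Var\{\Theta(z)\}\le\frac{2\pi^2}y\,\E\big\{\Im(-1/S_*)\big\}.
\end{equation}

Now border the diagonal matrix of eigenvalues of $\A^{(1)}$ by a first row and column
equal to $(0,\sqrt v,\dots,\sqrt v)$. This gives a real symmetric matrix $\mathcal{M}$,
independent of $z$, and $-1/S_*=((\mathcal{M}-z)^{-1})_{11}$ by Schur's formula. Thus
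$-1/S_*$ is the Stieltjes transform of a probability measure, and
$\int\Im(-1/S_*)\,dx=\pi$. Integrating (\ref{local}) over $x$ and using (\ref{planch}), we
obtain (\ref{key}). $\square$

\medskip

\textit{Proof of Theorem \ref{t:1}.} Fix $\varepsilon\in(0,1)$ with $3+\varepsilon<2s$.
Suppose that a real number $t$ satisfies
\begin{equation}\label{growth}
\int_{|k|\le K}D_n^2[e^{(t+ik)\lambda}]\,dk\le CK^{3+\varepsilon},\qquad K\ge1,
\end{equation}
with $C$ independent of $n$ and $K$. We claim that then
\begin{equation}\label{I}
I_n(t):=\int(1+2|k|)^{-2s}R_n^2[e^{(t+ik)\lambda}]\,dk\to0,\qquad n\to\infty.
\end{equation}
By (\ref{RD}), the bound (\ref{growth}) also holds for $R_n$, with another constant.
Summing over the sets $2^jK<|k|\le2^{j+1}K$, $j\ge0$, we see that the region $|k|>K$
contributes at most $CK^{3+\varepsilon-2s}$ to $I_n(t)$. On $|k|\le K$ the integrand is
bounded uniformly in $n$ by (\ref{crude}) and (\ref{RD}), and it tends to zero by
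(\ref{point}). Letting first $n\to\infty$ and then $K\to\infty$ proves (\ref{I}).

Lemma \ref{l:3} with $y=1/K$ gives (\ref{growth}) for $t=0$. Since
$\varphi(\lambda)=\int\widehat\varphi(-k)e^{ik\lambda}dk$, the Minkowski and Schwarz
inequalities imply
\[
R_n[\varphi]\le\int|\widehat\varphi(-k)|\,R_n[e^{ik\lambda}]\,dk
\le\|\varphi\|_s\,I_n^{1/2}(0)\to0.
\]
This is (\ref{red}). By (\ref{red}) and (\ref{edges}), the difference
\[
q^{1/2}\N_n^\circ[\varphi]-2b[\varphi](1-2q)(np)^{-1/2}L_n^\circ
\]
tends to zero in mean square. The variable $L_n$ is binomial, with variance
$(1+o(1))np/2\to\infty$. Hence $2(np)^{-1/2}L_n^\circ$ converges in distribution to a
centered Gaussian variable with variance $2$, and the theorem follows. $\square$

\medskip

For growing test functions it remains to verify (\ref{growth}) when $t\ne0$. We do this by
interpolating between Lemmas \ref{l:2} and \ref{l:3}.

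\begin{lemma}\label{l:4}
The bound (\ref{growth}) holds for every real $t$ and every $\varepsilon\in(0,1)$, with a
constant depending only on $t$ and $\varepsilon$.
\end{lemma}

\textit{Proof.} Let $g_K$ be the centered Gaussian density with variance $2/K^2$, so that
$\int e^{\zeta x}g_K(x)dx=e^{\zeta^2/K^2}$ for all $\zeta\in\mathbb{C}$. The real function
$X(x)=q^{1/2}(\Tr g_K(x-\A))^\circ$ satisfies
\[
\int e^{\zeta x}X(x)\,dx=e^{\zeta^2/K^2}q^{1/2}(\Tr e^{\zeta\A})^\circ.
\]
By Plancherel's theorem, for every real $\tau$,
\begin{equation}\label{M}
M(\tau):=\int e^{2(\tau^2-k^2)/K^2}D_n^2[e^{(\tau+ik)\lambda}]\,dk
=2\pi\int e^{2\tau x}\,\E\{X^2(x)\}\,dx.
\end{equation}
Since $e^{-2u^2}\le Cu^{-2}e^{-2u}$ for $u=|k|/K>0$, Lemma \ref{l:3} with $y=1/K$ gives
$M(0)\le CK^3$. For $T\ge1$, the bound (\ref{crude}) gives $M(\pm T)\le C_TK^5$. Choose
$T=2(|t|+1)/\varepsilon$ and take the sign $\pm$ to be that of $t$. H\"older's inequality,
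applied to the last integral in (\ref{M}), yields
\[
M(t)\le M(0)^{1-|t|/T}M(\pm T)^{|t|/T}\le C_TK^{3+2|t|/T}\le C_TK^{3+\varepsilon}.
\]
The left side of (\ref{growth}) is at most $e^2M(t)$. $\square$

\medskip

\textit{Proof of Theorem \ref{t:2}.} By Lemma \ref{l:4}, relation (\ref{I}) holds for
$t=\pm c$. For $\varphi=\cosh(c\lambda)\widetilde\varphi$ we have
\[
\varphi(\lambda)=\frac12\int\widehat{\widetilde\varphi}(-k)
\big(e^{(c+ik)\lambda}+e^{(-c+ik)\lambda}\big)dk,
\]
and the Minkowski and Schwarz inequalities give
\[
R_n[\varphi]\le\tfrac12\|\widetilde\varphi\|_s\big(I_n^{1/2}(c)+I_n^{1/2}(-c)\big)\to0.
\]
This proves (\ref{red}). The Gaussian limit follows from (\ref{red}) and (\ref{edges})
exactly as in the proof of Theorem \ref{t:1}. $\square$

\end{document}
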